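\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Sig}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\Del}[1]{\boldsymbol{\Delta}^0_{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{The Wadge hierarchy of inductive and coinductive types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inductive and coinductive types, weak tree automata, Wadge degrees, difference hierarchy}

\begin{abstract}
A type given by a finite sequence of inductive and coinductive definitions denotes a set of possibly infinite trees. Leivant showed that the number of alternations in the sequence bounds the arithmetical complexity of that set. A much finer classification compares types by continuous reductions. For automata on infinite words the resulting hierarchy was determined by Wagner in 1979. For weak automata on trees, Duparc and Murlak proved that its height is at least $\eps_0$, but the exact height has remained unknown, even within $\Del2$.

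We determine this hierarchy. Our Degree Theorem states that a set of finite Borel rank is Wadge equivalent to a type exactly when its Wadge rank, written hereditarily in base $\omega_1$, has all its coefficients below $\omega^\omega$. The tree languages definable in weak monadic second-order logic have the same degrees. The height is therefore exactly $\eps_0$. In particular, the regular tree languages in $\Del2$ occupy exactly $\omega^\omega$ levels of the difference hierarchy, which settles a question of Boja\'nczyk, Cavallari, Place and Skrzypczak.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A motivation: comparing types by programs}

In Leivant's framework for inductive and coinductive computing \cite{Lei}, data are finite or infinite trees of constructors. A type is a property of such trees, introduced by a finite sequence of least and greatest fixpoint definitions. Since types are properties, one can ask how complicated they are. Leivant proves that a type with $n$ alternating layers of definitions is $\Sigma^0_n$ or $\Pi^0_n$, and his interpretation of intrinsic theories in arithmetic rests on this bound.

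The framework suggests a much finer measure. A program may have several types at once. If it sends $D$ into $E$, and the complement of $D$ into the complement of $E$, then it shows that $D$ is no harder than $E$. Programs act continuously on infinite data, and every continuous map is computable from a suitable auxiliary input stream. Comparison of types by such programs is thus \emph{Wadge reducibility}. What are the degrees of types?

This is a familiar problem of automata theory. For infinite words it was solved by Wagner \cite{Wag}, who found a hierarchy of height $\omega^\omega$. Murlak \cite{Mur} solved it for deterministic tree automata. Types, however, are recognized by \emph{weak} tree automata, which need not be deterministic, and whose languages reach every finite Borel rank \cite{Sku}. Duparc and Murlak \cite{DM} showed that the Wadge hierarchy of these languages has height at least $\eps_0$, and left its exact height open. Even the bottom of the hierarchy has been unclear. Boja\'nczyk, Cavallari, Place and Skrzypczak \cite[\S1]{BCPS} ask how far the regular tree languages in $\Del2$ extend in Hausdorff's difference hierarchy, and suggest $\omega^\omega$ as the answer.

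We give the complete list of degrees. The Wadge rank of a set of finite Borel rank can be written hereditarily in base $\omega_1$, with countable coefficients. \emph{The ranks of types, and also those of weakly definable tree languages, are exactly the ranks whose coefficients are all below $\omega^\omega$.} Substituting $\omega^\omega$ for $\omega_1$ enumerates them in order type $\eps_0$.

The main work is to show that no other rank occurs. A Wadge class can be described by nested transfinite sequences of mind changes, in which a coefficient $\omega^\beta$ says that a block is repeated $\omega^\beta$ times. We prove that if a weakly definable language is hard for $\omega^K$ repetitions, for every finite $K$, then it is hard for any countable number of repetitions. The reduction is built one finite prefix at a time. A single step involves only finitely many assignments of automaton states to the description. For that step, a large enough $K$ therefore behaves like all larger ones.

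The paper proceeds as follows. In \S\ref{sec:data} we recall types and Wadge ranks, and state the \emph{Degree Theorem} \ref{thm:degree}. Section~\ref{sec:patterns} introduces patterns, our descriptions of Wadge classes. Section~\ref{sec:residues} characterizes membership in such a class by iterated closures. In \S\ref{sec:stab} we bring in automata and prove the \emph{Stabilization Theorem} \ref{thm:stab}, which is the statement about repetitions made above. Section~\ref{sec:calib} derives the Degree Theorem, and \S\ref{sec:appl} lists its consequences.

\section{Data systems and their degrees}\label{sec:data}

\subsection{Types and automata}

Fix a finite set of constructors, each with an arity. A \emph{hyper-term} is a finite or infinite tree of constructors that respects the arities. We write $H$ for the set of hyper-terms, and $t|v$ for the subtree of $t$ at address $v$. A \emph{prefix} is a finite term with holes, other than a bare hole. For a prefix $p$, let $[p]$ be the set of hyper-terms obtained by filling its holes. These sets form a clopen basis of a compact metrizable topology on $H$.

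A \emph{data system} \cite{Lei} is a finite list of finite \emph{bundles} of identifiers. Each identifier is defined by a finite disjunction of statements
\[
\exists y_1\ldots y_r\;\; x=\mathbf c(y_1,\ldots,y_r)\wedge Q_1(y_1)\wedge\cdots\wedge Q_r(y_r),
\]
where $\mathbf c$ is a constructor and each $Q_i$ belongs to the same bundle or to an earlier one. A bundle is declared \emph{inductive} or \emph{coinductive}, and is interpreted in $H$ as the least or the greatest solution of its definitions, respectively. A \emph{type} is the interpretation of an identifier.

A subset of $H$ is \emph{weakly definable} if it is definable in monadic second-order logic with quantification over finite sets of nodes. Such sets have finite Borel rank, and they form a Boolean algebra containing the clopen sets. They are the sets recognized by weak alternating automata \cite{MSS}. A data system is such an automaton, so every type is weakly definable.

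A \emph{B\"uchi automaton} has finitely many states, some of them accepting, and transitions $(q,\mathbf c,q_1,\ldots,q_r)$ with $\mathbf c$ of arity $r$. A \emph{run} assigns states to the nodes of a hyper-term in accordance with the transitions. It is \emph{accepting} if every infinite branch meets accepting states infinitely often. We write $L_q$ for the set of hyper-terms that have an accepting run with $q$ at the root. By Rabin's theorem \cite{Rab}, every weakly definable set is $L_q$ for a state of some B\"uchi automaton.\footnote{The results on automata that we cite are usually stated for labeled full binary trees. They transfer to hyper-terms by the usual coding.}

\subsection{Wadge ranks}

A \emph{space} will be a nonempty closed subset of $2^\omega$, up to homeomorphism. A set is always considered together with its ambient space. For $A\subseteq X$ and $B\subseteq Y$ we write $A\le B$ if $A=f^{-1}(B)$ for some continuous $f:X\to Y$. Mutually reducible sets are \emph{equivalent}, and have the same \emph{degree}. A set is \emph{self-dual} if it reduces to its complement.

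Put $\Omega=\omega_1$, and let $\eps_{\Omega+1}$ be the least ordinal $\alpha$ with $\Omega^\alpha=\alpha$. The non-self-dual degrees of finite Borel rank come in complementary pairs, and reducibility well-orders the pairs \cite{Wad}. We number them starting from $1$, and call the number of a pair its \emph{rank}. The ranks are the ordinals $1\le\alpha<\eps_{\Omega+1}$.

A \emph{class of rank $\alpha$} consists of all sets reducible to a given non-self-dual set of rank $\alpha$. There are two such classes, and both are included in every class of higher rank. A set is \emph{$\alpha$-bounded} if it belongs to a class of rank $\alpha$. It is \emph{below $\pi$} if it is $\alpha$-bounded for some $\alpha<\pi$. It has a property \emph{locally on} an open set $V$ if each point of $V$ has a clopen neighborhood on which its restriction has the property.

Define
\[
\exp(\alpha)=
\begin{cases}
\Omega^{\alpha-1}&\text{if $1\le\alpha<\omega$,}\\
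\Omega^{\alpha+1}&\text{if $\alpha=\lambda+n$ with $\cf\lambda=\omega$ and $n<\omega$,}\\
\Omega^{\alpha}&\text{if $\alpha=\lambda+n$ with $\cf\lambda=\Omega$ and $n<\omega$.}
\end{cases}
\]
This function enumerates, in increasing order, the powers $\Omega^e$ with $\cf e\ne\omega$. We use the following classical description of the ranks.\footnote{In \cite{Dup}, items (1)--(3) are stated for operations on complete sets: sum, supremum, and the eraser. We state them for the classes generated by those sets. The set $V$ consists of the inputs on which a reduction eventually plays a letter selecting a summand. Duparc's sets are invariant under insertion of a neutral letter, so a reduction may wait until it has located its input in a clopen piece of $V$. Reductions with an eraser compute the maps of Baire class one. The non-self-dual degrees are the same in Cantor space and in Baire space.}

\begin{thm}[Wadge \cite{Wad}, Duparc \cite{Dup}]\label{thm:wadge}\leavevmode
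\begin{enumerate}
\item Let $\Delta$ be a class of rank $\pi$, and $\gamma$ a rank. The sets that are locally $\gamma$-bounded on some open $V$, and agree outside $V$ with a set in $\Delta$, form a class $\gamma+\Delta$ of rank $\gamma+\pi$. Here $V$ can be split into two open sets, on which the given set agrees with members of the two classes of rank $\gamma$, respectively.
\item Let $\cf\pi=\omega$. The sets that are contained in some open $V$, and are locally below $\pi$ on $V$, form a class of rank $\pi$, the \emph{limit class}.
\item Let $\Delta$ be a class of rank $\alpha$. The preimages of its members under maps of Baire class one form a class of rank $\exp(\alpha)$, the \emph{jump} of $\Delta$.
\item A Borel set is non-self-dual on each piece of some finite clopen partition of its space.
\end{enumerate}
\end{thm}

By (4), a self-dual set is equivalent to the disjoint sum $A\oplus A^c$, where $A$ is a piece of maximal rank. We give it the rank of $A$. Each rank thus carries three degrees: a complementary pair, and their join.

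\subsection{The Degree Theorem}

\begin{defi}
Write $\alpha<\eps_{\Omega+1}$ as $\Omega^{e_1}\nu_1+\cdots+\Omega^{e_m}\nu_m$, with $\alpha>e_1>\cdots>e_m$ and $0<\nu_i<\Omega$. We call $\alpha$ \emph{small} if every $\nu_i$ is less than $\omega^\omega$ and every $e_i$ is small. In particular $0$ is small.
\end{defi}

\begin{thm}[Degree Theorem]\label{thm:degree}
The following are equivalent for a subset $A$ of a space.
\begin{enumerate}
\item $A$ is Wadge equivalent to a type.
\item $A$ is Wadge equivalent to a weakly definable set.
\item $A$ has finite Borel rank, and its Wadge rank is small.
\end{enumerate}
\end{thm}

For comparison, the ranks of regular sets of infinite words are those in which all exponents and coefficients are finite \cite{Wag,Sel}. The tree languages of Duparc and Murlak \cite{DM} realize the ranks generated from $1$ by sum, multiplication by $\omega$, and $\exp$. These operations miss some small ranks, of which the first is $\Omega^\omega$. Our main contribution is the implication from (2) to (3).

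\section{Patterns}\label{sec:patterns}

\subsection{Patterns and selectors}

Descriptions of Wadge classes by nested case distinctions go back to Louveau \cite{Lou83}. Ours are a variant of the nested labeled trees of Kihara and Montalb\'an \cite{KM}.

\begin{defi}
Fix a set of labels. Every label is a \emph{pattern} of depth $\le n$, for all $n\ge0$. For $n>0$, further patterns of depth $\le n$ are generated as $c=[B;x]$, where
\begin{enumerate}
\item the \emph{base} $B$ is either empty or a pair of previously generated patterns of depth $\le n$;
\item $x=(c_\xi)_{\xi\le\lambda}$, with $\lambda$ countable, is a sequence of patterns of depth $\le n-1$.
\end{enumerate}
An occurrence of a label in a pattern is a \emph{token}. The \emph{top entry} of $c$ is $c_\lambda$. Passing repeatedly to the top entry leads to the \emph{top token}.
\end{defi}

A \emph{word} is a sequence of patterns of bounded depth, its \emph{entries}, indexed by a countable ordinal. It need not have a last entry.

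\begin{defi}
A \emph{selector of level $k\ge1$} on a space $X$ maps points to tokens, as follows.
\begin{enumerate}
\item The selector for a label is constant.
\item A selector for a word $(c_\xi)$ is given by $\Sig k$ sets $U_\xi$, and selectors $g_\xi$ of level $k+1$ for the $c_\xi$. Its domain is $\bigcup_\xi U_\xi$. It sends $z$ to $g_\xi(z)$, for the least $\xi$ with $z\in U_\xi$.
\item A selector for $[B;(c_\xi)_{\xi\le\lambda}]$ is given by a level-$k$ selector for the word with $U_\lambda=X$, together with disjoint $\Sig k$ sets $U_b$ and level-$k$ selectors $g_b$ for $b\in B$. It follows $g_b$ on $U_b$, and the selector of the word elsewhere.
\end{enumerate}
The \emph{value} of a selector at $z$ is the label of the token selected. When the labels are $0$ and $1$, we let $\Gamma(c)$ consist of the sets whose characteristic function is the value of a level-1 selector for $c$.
\end{defi}

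For example, $[\,;1\,0]$ describes the open sets, and $[\,;0\,1\,0]$ the differences of two open sets. The pattern $[\,;[\,;1\,0]]$ describes $\Sig2$. In general, an additional pair of brackets corresponds to the jump.

\begin{lem}\label{lem:shift}
The level-2 selectors for a pattern $c$ on $X$ are the maps $g\circ J$, where $g$ is a level-1 selector for $c$ on some space $Y$, and $J:X\to Y$ is a pointwise limit of continuous maps.
\end{lem}

\begin{proof}
Preimages under $J$ of $\Sig k$ sets are $\Sig{k+1}$, which gives one direction. Conversely, a level-2 selector involves countably many sets. Each of them is $\Sig{k+1}$ for the appropriate $k\ge1$, and so is obtained from open or closed sets by $k$ alternating layers of countable unions and intersections. List the open sets needed, including the complements of the closed ones, as $V_0,V_1,\ldots$. Define $J:X\to2^\omega$ by $J(z)(i)=1$ iff $z\in V_i$. This is a pointwise limit of continuous maps, and each of our $\Sig{k+1}$ sets is the preimage of a $\Sig k$ set. The two sets belonging to a base can be made disjoint by the reduction property of $\Sig k$ \cite[22.16]{Kec}, without changing their preimages.
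\end{proof}

\subsection{Moves and schedules}

We now treat a pattern as a nested stack. Every pattern admits the \emph{idle} move, which changes nothing. A pattern $[B;(c_\xi)_{\xi\le\lambda}]$ also admits the following moves.
\begin{itemize}
\item A \emph{pop} replaces it by a member of $B$, or by $[B;(c_\xi)_{\xi\le\eta}]$ for some $\eta<\lambda$.
\item The \emph{push} appends a second copy of $c_\lambda$.
\item Any move of $c_\lambda$ may be performed in place.
\end{itemize}
Each token of the result is a copy of a token of the original pattern, its \emph{parent}.

A \emph{schedule} for $c$ is an infinite sequence of successive moves starting from $c$. A \emph{trace} chooses a token in each of the successive patterns, each token being the parent of the next. A schedule \emph{favors} a token of $c$ if some trace starting there passes through the top token infinitely often. Schedules carry the usual topology of sequences.

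The next lemma turns a selector, which is in general discontinuous, into a continuous process. The method is that of Duparc's eraser \cite{Dup} and of the ``true stages'' of iterated priority arguments \cite{DGHT}.

\begin{lem}\label{lem:schedule}
Let $g$ be a level-1 selector for $c$ on $X$. There is a continuous map assigning to each $z\in X$ a schedule for $c$ that favors $g(z)$.
\end{lem}

\begin{proof}
We use induction on the depth, and within it on the generation of $c$. For a label, idle forever. Let $c=[B;(c_\xi)_{\xi\le\lambda}]$, with $g$ given by $U_b,g_b,U_\xi,g_\xi$. By Lemma~\ref{lem:shift} and the induction hypothesis, there are continuous maps $y_{\xi,s}$ from $X$ to schedules for $c_\xi$, such that $y_{\xi,s}(z)$ converges as $s\to\infty$ to a schedule $y_\xi(z)$ favoring $g_\xi(z)$.

Regard $X$ as a subset of $2^\omega$. Say that $z$ is \emph{seen in} an open set at stage $s$ if the set contains every point of $X$ that shares the first $s$ bits of $z$. We maintain an index $\xi$, initially $\lambda$, and a finite sequence $u$ of successive moves of $c_\xi$, initially empty. The current pattern is
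\[
[B;\;c_0\;\cdots\;c_\xi\;c_\xi^1\;\cdots\;c_\xi^{|u|}],
\]
where $c_\xi^i$ results from $c_\xi$ by the first $i$ moves of $u$. At stage $s$ we follow the first applicable instruction.
\begin{enumerate}
\item If $z$ is seen in $U_b$, pop to $b$. From then on follow the schedule that the induction hypothesis provides for $g_b$ and $z$.
\item If $z$ is seen in $U_\eta$ for some $\eta<\xi$, pop to the least such $\eta$. Make it the new $\xi$, and empty $u$.
\item If $u$ is an initial segment of $y_{\xi,s}(z)$, push. Apply the next move of that schedule to the new top entry, and append this move to $u$.
\item Otherwise pop the last entry, and delete the last move of $u$.
\end{enumerate}
The resulting schedule depends continuously on $z$. If $z\in U_b$, it favors $g_b(z)=g(z)$.

Otherwise $\xi$ settles on the least index with $z\in U_\xi$. Fix $i$. From some stage on, the schedules $y_{\xi,s}(z)$ all begin with the first $i$ moves of $y_\xi(z)$. Instructions (3) and (4) then bring $u$ to an extension of these $i$ moves, and keep it so. Hence, for every $i\ge1$, there is a last time at which an entry $c_\xi^i$ is created. It is then the top entry. It is obtained from the permanent entry before it by copying and applying the $i$th move of $y_\xi(z)$. Permanent entries are not altered afterwards. So a trace witnessing that $y_\xi(z)$ favors $g_\xi(z)$ lifts to a trace witnessing that our schedule favors $g(z)$.
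\end{proof}

\subsection{Expressions}

Patterns are infinite objects. We describe families of them by finite expressions, similar to the regular expressions for transfinite words in \cite{Woj}. \emph{Pattern expressions} $E$ and \emph{word expressions} $w$ are given by
\[
E::=q\;\mid\;[\,;wE]\;\mid\;[E,E;wE],
\qquad
w::=\epsilon\;\mid\;E\;\mid\;ww\;\mid\;w^*\;\mid\;w^\omega\;\mid\;w^\infty,
\]
where $q$ is a label. Every expression has a nonempty set of \emph{members}. The only member of $q$ is $q$, and that of $\epsilon$ is the empty word. A pattern expression used as a word expression denotes words of one entry. Brackets and concatenation are interpreted componentwise. The members of $w^*$, $w^\omega$ and $w^\infty$ are the concatenations of sequences of members of $w$, called \emph{blocks}, where the sequence has finite length, length at most $\omega$, and any countable length, respectively. Different blocks may be different members of $w$.

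We regard a member as given together with its parse. Each of its tokens then comes from an \emph{occurrence} of a label in the expression, and relabeling the occurrences relabels the member. The last occurrence in a pattern expression is its \emph{top occurrence}. It produces the top token and no other.

Write $w^{\omega^K}$ for the result of applying $(\cdot)^\omega$ to $w$ a total of $K$ times. For $K\ge1$, let $E[K]$ be obtained by replacing each operator $\infty$ by $\omega^K$. Then $E[K]$ is $\infty$-free, it has the same occurrences as $E$, and its members are members of $E[K+1]$.

An expression is \emph{guarded} if every $*$ is in the scope of an $\omega$ or an $\infty$.

\section{Refuting patterns}\label{sec:residues}

\subsection{Residues}

In this section labels are subsets of $H$. A selector on $H$ \emph{errs} at $t$ if $t$ belongs to its value at $t$. A pattern is \emph{refutable} if it has a level-1 selector that errs nowhere. The case to keep in mind is that of a pattern $c$ labeled by $0$ and $1$, where $0$ is read as a set $L$ and $1$ as its complement. Then
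\begin{equation}\label{eq:refute}
c\text{ is refutable}\quad\Longleftrightarrow\quad L\in\Gamma(c).
\end{equation}

We characterize refutability by a nested form of Hausdorff's residues. As in Louveau's separation theorem \cite{Lou80}, closures at higher levels are taken in finer topologies.

A \emph{tower} is a sequence $(\tau_k)_{k\ge1}$ of second-countable topologies on $H$, where $\tau_k$ extends the standard topology and consists of $\Sig k$ sets. Given countably many $\Sig k$ sets for each $k$, there is a tower in which they are $\tau_k$-open. We write $\cl_k$ for closure in $\tau_k$.

Relative to a tower, we define a set $D_k(c)$, the \emph{residue} of a pattern $c$, and an operator $\delta^k_x$ on $\tau_k$-closed sets for each word $x$. For a word with the single entry $s$, put
\[
\delta^k_s(F)=\cl_k\bigl(F\cap D_{k+1}(s)\bigr).
\]
For an arbitrary word, apply the operators of its entries from left to right, taking intersections at limits. For a label $Y$ put $D_k(Y)=Y$. For a pattern with top entry $s$, put
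\[
D_k([B;xs])=D_{k+1}(s)\cap\delta^k_x\Bigl(\,\bigcap_{b\in B}\cl_kD_k(b)\Bigr),
\]
where the empty intersection is $H$. We omit $k$ when it is understood, and compare operators pointwise. The following properties are immediate by induction.
\begin{itemize}
\item[(R1)] $\delta_x(F)\subseteq F$ and $\delta_x(F\cup F')=\delta_x(F)\cup\delta_x(F')$. At limits the second equation holds because the sequences are decreasing. In particular $\delta_x$ is monotone, and inserting entries into $x$ can only shrink it.
\item[(R2)] Residues and operators depend monotonically on those of their parts.
\item[(R3)] $D(c)$ is the intersection of the top label with a set that does not depend on the top label.
\item[(R4)] For a clopen $N\subseteq H$, the set $D(c)\cap N$ depends only on the intersections of the labels with $N$.
\end{itemize}

\begin{lem}\label{lem:residue}\leavevmode
\begin{enumerate}
\item If $D_1(c)=\emptyset$ in some tower, then $c$ is refutable.
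\item Given countably many refutable patterns, there is a tower in which $D_1(c)=\emptyset$ for all of them.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are proved by induction on patterns, for all levels $k$, and are trivial for labels. For $c=[B;(c_\xi)_{\xi\le\lambda}]$ write
\[
F_0=\bigcap_{b\in B}\cl_kD_k(b),\qquad F_{\xi+1}=\cl_k\bigl(F_\xi\cap D_{k+1}(c_\xi)\bigr),
\]
with intersections at limits. Thus $D_k(c)=F_\lambda\cap D_{k+1}(c_\lambda)$.

(1) We build a level-$k$ selector that errs only inside $D_k(c)$. Take $g_b$ and $g_\xi$ from the induction hypothesis. By the reduction property, split $H\setminus F_0$ into disjoint $\Sig k$ sets $U_b$ with $U_b\cap D_k(b)=\emptyset$. For $\xi<\lambda$ let $U_\xi=H\setminus F_{\xi+1}$. There is no error on $U_b$. If entry $\xi$ is chosen at $t$, then $t\in F_\xi$, and an error at $t$ puts $t$ in $F_\xi\cap D_{k+1}(c_\xi)$. For $\xi<\lambda$ this contradicts $t\in U_\xi$. For $\xi=\lambda$ it says that $t\in D_k(c)$.

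(2) Suppose that a level-$k$ selector for $c$ errs nowhere in a $\Sig k$ set $O$. We show that $D_k(c)\cap O=\emptyset$ in every tower that contains a certain countable family of sets, each at its own level. This suffices, by taking $O=H$ and uniting the families.

Let $O_\xi$ be the part of $O$ on which entry $\xi$ is chosen. It is a $\Sig{k+1}$ set. Require that $O\cap U_b$ and $O\cap U_\xi$ be $\tau_k$-open, and add the families given by the induction hypothesis for $g_b$ on $O\cap U_b$ and for $g_\xi$ on $O_\xi$. Then $D_k(b)$ misses the open set $O\cap U_b$, and hence so does $F_0$.

We claim that $F_\xi\cap D_{k+1}(c_\xi)$ misses $O\cap U_\xi$, so that its closure does too. By induction on $\xi$, the set $F_\xi$ misses $O\cap U_b$ for $b\in B$, and $O\cap U_\eta$ for $\eta<\xi$. What remains of $O\cap U_\xi$ is $O_\xi$, and this is missed by $D_{k+1}(c_\xi)$. The claim for $\xi=\lambda$ is the desired conclusion.
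\end{proof}

\subsection{Splitting a label}

Fix a tower. The next two lemmas hold at every level. They are stated for pattern expressions and residues, and are proved simultaneously for word expressions and their operators.

\begin{lem}\label{lem:directed}
Let $E$ be $\infty$-free. For any two members $c_1,c_2$ of $E$ there is a member $c$ with $D(c)\subseteq D(c_1)\cap D(c_2)$. If $E$ is guarded, the same holds for countably many members.
\end{lem}

\begin{proof}
Use induction on the expression. Entries, concatenations and brackets are treated componentwise, by (R2). For $w^*$, concatenate the two members and use (R1). For $w^\omega$, merge the sequences of blocks of the given members into one sequence of length at most $\omega$, keeping the order of each, and use (R1). This last case works for countably many members and makes no appeal to the induction hypothesis. For a guarded expression, therefore, the case $w^*$ is never reached.
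\end{proof}

A single occurrence may produce infinitely many tokens. The following lemma says that a case distinction in its label can nevertheless be resolved in the same way at all of them. It plays the part that indecomposability plays in Delhomm\'e's bounds on automatic ordinals \cite{Del}.

\begin{lem}\label{lem:split}
Let $E$ be $\infty$-free, with a distinguished occurrence labeled $Y_1\cup Y_2$. Let $E_i$ be the result of relabeling that occurrence by $Y_i$. For all members $c_1$ of $E_1$ and $c_2$ of $E_2$ there is a member $c$ of $E$ with
\[
D(c)\subseteq D(c_1)\cup D(c_2).
\]
\end{lem}

\begin{proof}
Use induction on the expression. The case of a label is trivial, and that of a one-entry word holds because closure distributes over finite unions.

In a concatenation or a bracket, the distinguished occurrence lies in just one component. By Lemma~\ref{lem:directed} and (R2) we may assume that $c_1$ and $c_2$ agree in the others. Apply the induction hypothesis to the remaining component. The operations subsequently applied to its result are closures, intersections with fixed sets, and operators $\delta_x$. All of these distribute over finite unions.

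Consider $w^*$, with given members $a_1\cdots a_m$ and $b_1\cdots b_l$, displayed as sequences of blocks. By induction choose members $y_{ij}$ of $w$ with $\delta_{y_{ij}}\subseteq\delta_{a_i}\cup\delta_{b_j}$. Let $y$ be their concatenation, in the lexicographic order of the pairs $(i,j)$. Given a closed set $F$, put
\[
A_i=\delta_{a_1\cdots a_i}(F),\qquad B_j=\delta_{b_1\cdots b_j}(F),\qquad A_0=B_0=F.
\]
Apply the blocks of $y$ to $F$ in turn. We claim that after $y_{ij}$ the current set is included in $A_i\cup B_j$. By induction, the set just before $y_{ij}$ is included in
\[
(A_{i-1}\cup B_j)\cap(A_i\cup B_{j-1})\;\subseteq\;A_i\cup B_j\cup(A_{i-1}\cap B_{j-1}).
\]
The operator $\delta_{y_{ij}}$ maps $A_{i-1}\cap B_{j-1}$ into $A_i\cup B_j$, so the claim follows by (R1). Hence $\delta_y(F)\subseteq A_m\cup B_l$. This also holds if $m$ or $l$ is $0$.

Finally consider $w^\omega$, with given members $a$ and $b$. Let $a^j$ and $b^j$ consist of their first $j$ blocks, or of all their blocks if there are fewer. The preceding paragraph gives members $y_j$ of $w^*$ with $\delta_{y_j}\subseteq\delta_{a^j}\cup\delta_{b^j}$. Then $y=y_1y_2\cdots$ is a member of $w^\omega$, and
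\[
\delta_y(F)\;\subseteq\;\bigcap_j\bigl(\delta_{a^j}(F)\cup\delta_{b^j}(F)\bigr)\;=\;\delta_a(F)\cup\delta_b(F),
\]
because both sequences decrease.
\end{proof}

\section{From finite to transfinite iteration}\label{sec:stab}

\subsection{One step of a reduction}

Fix a B\"uchi automaton. In this section labels are states, and a state $q$ stands for the set $L_q$. We call a pattern expression \emph{hard} if none of its members is refutable.

We shall construct a hyper-term together with one run for each token. All runs are extended at each step, but only that of the top token has to meet accepting states. Keeping some runs in reserve while another makes progress is an idea used in the games of \cite{SW,CMS}.

A \emph{partial run} $\rho$ on a prefix $p$ assigns states to the nodes and holes of $p$, respecting the transitions at all constructor nodes. Put
\[
R_\rho=\{t\in[p]\;:\;t|v\in L_{\rho(v)}\text{ for every hole }v\}.
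\]
Then $L_q\cap[p]$ is the union of the finitely many $R_\rho$ with $\rho$ starting in $q$. Call $\rho$ \emph{progressive} if every path from the root to a hole meets an accepting state before the hole. By K\"onig's Lemma, $L_q$ is the union of the sets $R_\rho$ for the progressive $\rho$ starting in $q$, over all prefixes.

A \emph{step} for a pattern expression $E$ consists of a prefix $p$ and a partial run $\rho_o$ on $p$ for each occurrence $o$. The run $\rho_o$ must start in the label of $o$, and the run of the top occurrence must be progressive. For each hole $v$ of $p$, let $E^v$ be the result of relabeling every $o$ by $\rho_o(v)$. Steps for a pattern $c$, and the patterns $c^v$, are defined in the same way, with tokens in place of occurrences.

\begin{lem}\label{lem:step}
If $E$ is guarded, $\infty$-free and hard, then it has a step for which every $E^v$ is hard.
\end{lem}

\begin{proof}
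Suppose not. Let $\rho$ be a progressive partial run on a prefix $p$, starting in the top label of $E$. By a \emph{$\rho$-variant} we mean a relabeling of $E$ in which the top occurrence gets $R_\rho$, and every other occurrence gets either $\emptyset$ or $R_{\rho'}$, for a partial run $\rho'$ on $p$ starting in its label.

Every $\rho$-variant has a refutable member. If some label is $\emptyset$, take a member containing a token with that label, and select that token everywhere. Otherwise the variant comes from a step, so some $E^v$ has a refutable member. Compose its refuting selector with $t\mapsto t|v$, extended by a constant outside $[p]$. The result refutes the corresponding member of the variant.

There are countably many variants in all. By Lemma~\ref{lem:residue}(2), fix a tower in which each has a member with empty residue. For a given $\rho$, finitely many applications of Lemma~\ref{lem:split} produce a member with empty residue for the following relabeling of $E$: the top occurrence gets $R_\rho$, and every other label $q$ becomes $L_q\cap[p]$. Let $c_\rho$ be the corresponding member of $E$. By (R3) and (R4),
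\[
D_1(c_\rho)\cap R_\rho=\emptyset.
\]

Since $E$ is guarded, Lemma~\ref{lem:directed} gives a member $c$ whose residue is included in all the $D_1(c_\rho)$. This residue misses every $R_\rho$. But it is included in the top label, which is the union of the $R_\rho$. So it is empty, and $c$ is refutable by Lemma~\ref{lem:residue}(1). This contradicts the hardness of $E$.
\end{proof}

\subsection{An invariant}

\begin{defi}
A pattern expression $E$ is \emph{stable} if $E[K]$ is hard for every $K\ge1$. A pattern is \emph{good} if it is a member of some stable expression.
\end{defi}

Stability refers only to the finite exponents $K$, whereas a good pattern may contain iterations of any countable length. We show that goodness survives both steps and moves.

\begin{lem}\label{lem:goodstep}
Every good pattern $c$ has a step for which every $c^v$ is good.
\end{lem}

\begin{proof}
Let $c$ be a member of a stable $E$. Working from the outside in, replace each $w^*$ that is not in the scope of an $\omega$ or an $\infty$ by as many copies of $w$ as the parse of $c$ uses. This keeps $c$ as a member and adds no members to any $E[K]$. We may therefore assume that $E$ is guarded.

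There are finitely many relabelings $E'$ of $E$ by states. If $E'$ is not stable, then $E'[K]$ fails to be hard for all sufficiently large $K$. So there is a single $K\ge1$ such that, for every relabeling $E'$,
\[
E'[K]\text{ is hard}\quad\Longrightarrow\quad E'\text{ is stable}.
\]
Apply Lemma~\ref{lem:step} to $E[K]$. Since $E[K]$ and $E$ have the same occurrences, we obtain a step for $E$ in which every $E^v$ is stable. Give each token of $c$ the partial run of its occurrence. Then $c^v$ is a member of $E^v$.
\end{proof}

\begin{lem}\label{lem:goodmove}
A move transforms a good pattern into a good pattern.
\end{lem}

\begin{proof}
Let $c$ be a member of a stable $E$. A move that is not idle is a push or a pop, performed on a pattern reached from $c$ by passing zero or more times to the top entry. Let $[B;wS]$ be the corresponding subexpression of $E$.

\emph{Push.} Let $E'$ be obtained by replacing this subexpression by $[B;wSS]$. The result of the move is a member of $E'$. Suppose that a member of $E'[K]$ is refutable, and take a tower in which its residue is empty. At the place in question it has a subpattern $[B';xss']$, with $s,s'$ members of $S[K]$. By Lemma~\ref{lem:directed}, there is a member $s''$ of $S[K]$ with $D(s'')\subseteq D(s)\cap D(s')$. For every closed $F$,
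\[
D(s'')\cap F\;\subseteq\;D(s')\cap\cl\bigl(F\cap D(s)\bigr).
\]
So replacing the subpattern by $[B';xs'']$ gives a member of $E[K]$ with empty residue. This is impossible, and hence $E'$ is stable.

\emph{Pop.} We first show that every initial segment with a last entry, of a member of a word expression $u$, is a member of an expression $u'T$ with the following property: $T$ is a pattern expression, and for all $K$, each member of $(u'T)[K]$ is an initial segment of a member of $u[K+1]$.

This is proved by induction on $u$. The cases of an entry and of a concatenation are immediate. For an iteration of $u_0$, the segment ends inside some block, to which the induction hypothesis assigns an expression $u_0'T$. For $u_0^*$ and $u_0^\omega$ take $u_0^*u_0'T$. For $u_0^\infty$ take $u_0^\infty u_0'T$. This works because a member of $u_0[K]^{\omega^K}$ followed by a member of $u_0[K+1]$ is a member of $u_0[K+1]^{\omega^{K+1}}$.

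Now let $E'$ be obtained by replacing $[B;wS]$ by $[B;u'T]$, where $u=wS$, or by the appropriate component of $B$ if the pop goes to the base. The result of the move is a member of $E'$. Every member $d'$ of $E'[K]$ results by a pop, or by the idle move, from a member $d$ of $E[K+1]$. Any selector for $d'$ gives a selector for $d$ with the same values: assign the whole space to the option to which the pop leads. So if $d'$ were refutable, $d$ would be too. Hence $E'$ is stable.
\end{proof}

\subsection{The Stabilization Theorem}

\begin{thm}[Stabilization Theorem]\label{thm:stab}
Let $E$ be labeled by states of a B\"uchi automaton, and suppose that $E[K]$ is hard for every $K\ge1$. Let $g$ be a level-1 selector on $X$ for a member of $E$, with value $q(z)$ at $z$. Then there is a continuous $f:X\to H$ such that $f(z)\in L_{q(z)}$ for all $z$.
\end{thm}

\begin{proof}
Call the member $c$. For each good pattern fix a step as in Lemma~\ref{lem:goodstep}. Given $z$, let $c=c^0,c^1,\ldots$ be the patterns produced by the schedule of Lemma~\ref{lem:schedule}.

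We construct increasing finite terms with holes $p_s$, and a partial run on $p_s$ for each token of $c^s$. The invariant is that, for each hole $v$ of $p_s$, labeling the tokens of $c^s$ by the states of their runs at $v$ gives a good pattern. Initially $p_0$ is a bare hole, and the run of each token consists of its label.

To pass from $s$ to $s+1$, apply at every hole the step fixed for the good pattern found there. This extends $p_s$ to $p_{s+1}$ and extends the runs of all tokens of $c^s$. The patterns at the new holes are good. Then give each token of $c^{s+1}$ the run of its parent. By Lemma~\ref{lem:goodmove} the invariant is preserved.

All holes of $p_s$ have depth at least $s$, so the $p_s$ converge to a hyper-term $f(z)$. Since $p_s$ depends only on the first $s$ moves, $f$ is continuous.

The schedule favors $g(z)$. Along a trace witnessing this, the partial runs extend one another, and their union is a run on $f(z)$ starting in $q(z)$. An infinite branch of $f(z)$ passes through a hole of every $p_s$. Whenever the trace is at the top token of $c^s$, the run meets an accepting state on that branch between the holes of $p_s$ and $p_{s+1}$. This happens infinitely often, so the run is accepting.
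\end{proof}

\section{Calibrating the degrees}\label{sec:calib}

\subsection{Representing ranks by expressions}

From now on the labels are $0$ and $1$, and $\check E$ is the result of exchanging them in $E$. By recursion on the rank $\alpha$ we choose one of the two classes of rank $\alpha$, called $\Gamma_\alpha$, and define a guarded expression $E_\alpha$ that describes it. When $\cf\alpha=\omega$ we also define an expression $G_\alpha$, which describes the sets below $\alpha$.

Let $\Gamma_1$ be the class of empty sets, and $E_1=0$. For $\alpha>1$, write $\alpha$ as a non-increasing sum of powers of $\omega$, and split off the last summand:
\[
\alpha=\gamma+\pi,\qquad\pi=\Omega^e\omega^\beta,\qquad\beta<\Omega.
\]
Thus $\gamma$ is a multiple of $\pi$. The ordinal $\alpha$ is small iff $\gamma$ and $e$ are small and $\beta$ is finite. Let $B$ be the pair $E_\gamma,\check E_\gamma$, or empty if $\gamma=0$.

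If $\cf\pi\ne\omega$, then $\pi=\exp(d)$ for some $d<\alpha$. Let $\Delta$ be the jump of $\Gamma_d$, and put
\[
E_\alpha=[B;E_d].
\]
If $\cf\pi=\omega$, let $\Delta$ be the limit class of rank $\pi$. Define word expressions
\[
u=\begin{cases}
E_d\check E_d&\text{if }\Omega^e=\exp(d),\\
G_e^{\,\omega}&\text{if }\cf e=\omega,
\end{cases}
\qquad
a=\begin{cases}
G_e&\text{if }\beta=0,\\
(u^{\omega^{\beta-1}})^*&\text{if }0<\beta<\omega,\\
u^\infty&\text{if }\beta\ge\omega,
\end{cases}
\]
and put
\[
G_\alpha=[B;a\,0],\qquad E_\alpha=[B;a^\omega\,0].
\]
In both cases let $\Gamma_\alpha=\gamma+\Delta$, or $\Delta$ itself if $\gamma=0$. If $\alpha$ is small, these expressions are $\infty$-free.

\begin{lem}\label{lem:cover}
Every set in $\Gamma_\alpha$ belongs to $\Gamma(c)$ for some member $c$ of $E_\alpha$. If $\cf\alpha=\omega$, every set below $\alpha$ belongs to $\Gamma(c)$ for some member $c$ of $G_\alpha$.
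\end{lem}

\begin{proof}
Say that a word expression \emph{covers} a set if the characteristic function of the set is the value of a total level-1 selector for one of its members. We make two observations.

(a) If $w^*$ covers the $\gamma'$-bounded sets and the $\pi'$-bounded sets, then it covers the $(\gamma'+\pi')$-bounded sets. Indeed, by Theorem~\ref{thm:wadge}(1) such a set agrees with $\gamma'$-bounded sets on two open sets $V_0,V_1$, and with a $\pi'$-bounded set elsewhere. Concatenate the three corresponding members, restricting the first two selectors to $V_0$ and $V_1$.

(b) Suppose that $\cf\pi'=\omega$ and that $w^*$ covers the sets below $\pi'$. If $A$ is locally below $\pi'$ on an open $V$, then its characteristic function on $V$ is the value of a selector with domain $V$ for a member of $w^\omega$. To see this, partition $V$ into countably many clopen sets on which $A$ is below $\pi'$, and concatenate the corresponding members. One further block supplies a constant value outside $V$. By Theorem~\ref{thm:wadge}(2), it follows that $(w^\omega)^*$ covers the $\pi'$-bounded sets.

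We now argue by induction on $\alpha$, the case $\alpha=1$ being trivial. If $\cf\pi\ne\omega$, then the one-entry word expression $E_d$ covers $\Delta$, by the induction hypothesis and Lemma~\ref{lem:shift}.

Let $\cf\pi=\omega$. If $\Omega^e=\exp(d)$, then $u$ covers the $\Omega^e$-bounded sets for the same reason. If $\cf e=\omega$, then every set below $\Omega^e$ is in the jump of a class of rank less than $e$, and so is covered by $G_e$. By (b), $u^*$ covers the $\Omega^e$-bounded sets in this case too. Using (a) and (b) alternately, we find that $(u^{\omega^j})^*$ covers the sets below $\Omega^e\omega^{j+1}$. Likewise, since the members of $u^\infty$ are closed under countable concatenation, induction on $\nu$ shows that $u^\infty$ covers the $\Omega^e\nu$-bounded sets for all countable $\nu\ge1$. In each case, then, $a$ covers the sets below $\pi$. By (b), $a^\omega0$ covers $\Delta$.

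This proves the lemma when $\gamma=0$. If $\gamma>0$, use Theorem~\ref{thm:wadge}(1), and apply the induction hypothesis for $\gamma$ to the two components of the base. For the second assertion, note that a set below $\alpha$ is $(\gamma+\pi')$-bounded for some $1\le\pi'<\pi$.
\end{proof}

For a pattern $c$, let $\|c\|$ be the least $\alpha$ such that all sets in $\Gamma(c)$ are $\alpha$-bounded. The \emph{weight} of an entry $c$ is $\exp\|c\|$. The weight $\wt(x)$ of a word is the ordinal sum of the weights of its entries.

\begin{lem}\label{lem:bound}
Fix $K\ge1$.
\begin{enumerate}
\item $\Gamma(c)\subseteq\Gamma_\alpha$ for every member $c$ of $E_\alpha[K]$.
\item If $\cf\alpha=\omega$, then $\|c\|<\alpha$ for every member $c$ of $G_\alpha[K]$.
\item If $\alpha$ is not small, there is an $\alpha'<\alpha$ such that $\|c\|\le\alpha'$ for all the members in (1) and (2).
\end{enumerate}
\end{lem}

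\begin{proof}
Consider first a level-1 selector for a word $(c_\xi)$. On every clopen $N\subseteq U_\xi$, the set where its value is $1$ is $\wt((c_\eta)_{\eta\le\xi})$-bounded. This follows by induction on $\xi$ from Theorem~\ref{thm:wadge}(1). On the open set $N\cap\bigcup_{\eta<\xi}U_\eta$, the set is locally bounded by the weight of the earlier entries. On the rest of $N$ it agrees with an $\exp\|c_\xi\|$-bounded set, by Lemma~\ref{lem:shift} and Theorem~\ref{thm:wadge}(3). In particular,
\begin{equation}\label{eq:weight}
\|[B;x]\|\;\le\;\max_{b\in B}\|b\|+\|[\,;x]\|\;\le\;\max_{b\in B}\|b\|+\wt(x),
\end{equation}
where the maximum over the empty base is $0$. We now prove the three assertions together, by induction on $\alpha$. The case $\alpha=1$ is trivial.

(1) and (2). If $\cf\pi\ne\omega$, the word $x$ of a member of $E_\alpha[K]$ satisfies $\Gamma([\,;x])\subseteq\Delta$, by the induction hypothesis and Lemma~\ref{lem:shift}.

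Let $\cf\pi=\omega$. By the induction hypothesis, entries from $E_d[K]$ or $\check E_d[K]$ have weight at most $\Omega^e$, and entries from $G_e[K]$ have weight less than $\Omega^e$. So members of $u[K]$ have weight at most $\Omega^e\cdot2$. In each of the three cases defining $a$, it follows that members of $a[K]$ have weight less than $\pi$. With \eqref{eq:weight} this gives (2). Moreover, in a member of $a[K]^\omega$ every initial segment with a last entry has weight less than $\pi$, because it meets only finitely many blocks. By the first paragraph and Theorem~\ref{thm:wadge}(2), the word $x$ of a member of $E_\alpha[K]$ again satisfies $\Gamma([\,;x])\subseteq\Delta$.

In both cases the members of the base satisfy $\|b\|\le\gamma$, and (1) follows from the definition of $\Gamma_\alpha$.

(3) If $\gamma$ is not small, the members of the base satisfy $\|b\|\le\gamma'$ for a fixed $\gamma'<\gamma$. Since $\gamma$ is a multiple of the additively indecomposable ordinal $\pi$, we obtain $\|c\|\le\gamma'+\pi\le\gamma<\alpha$.

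Otherwise $e$ is not small or $\beta$ is infinite. The expressions in question are $\infty$-free, so the words of their members have length less than $\omega^m$ for a fixed finite $m$. Suppose that $e$ is not small. Then neither is $d$, where it is defined, since it differs from $e$ by at most $1$. By the induction hypothesis, all entries have weight at most $\Omega^{e'}$ for a fixed $e'<e$. The words then have weight at most $\Omega^{e'}\omega^m<\pi$. If instead $\beta$ is infinite, they have weight at most $\Omega^e\omega^m<\pi$. In either case \eqref{eq:weight} gives the required bound.
\end{proof}

\subsection{Weakly definable sets have small rank}

\begin{proof}[Proof of Theorem~\ref{thm:degree}, (2) implies (3)]
Let $L\subseteq H$ be weakly definable, of rank $\alpha$. Suppose first that $L$ is not self-dual. Passing to the complement if necessary, we may assume that $L\in\Gamma_\alpha$. Take a B\"uchi automaton with two states, named $0$ and $1$, such that $L_0=L$ and $L_1=H\setminus L$.

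Suppose that $\alpha$ is not small. By Lemma~\ref{lem:bound}(3), $L$ does not belong to $\Gamma(c)$ for any member $c$ of any $E_\alpha[K]$. By \eqref{eq:refute}, every $E_\alpha[K]$ is hard. On the other hand, by Lemma~\ref{lem:cover} the characteristic function of $L$ is the value of a selector for a member of $E_\alpha$. Applied to this selector, the Stabilization Theorem gives a continuous $f:H\to H$ such that
\[
t\in L\;\Longrightarrow\;f(t)\in L_1,\qquad t\notin L\;\Longrightarrow\;f(t)\in L_0.
\]
So $L$ reduces to its complement, contrary to assumption. Hence $\alpha$ is small.

If $L$ is self-dual and $\alpha>1$, there is a clopen $N$ on which $L$ is non-self-dual of rank $\alpha$. This restriction is equivalent to the subset $L\cap N$ of $H$, which is weakly definable. So the first case applies. The remaining rank, $1$, is small.
\end{proof}

\subsection{Representing small ranks by types}

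Since (1) implies (2), it remains to construct a type of each degree of small rank. We use two binary constructors, $\mathtt a$ and $\mathtt b$. Reading a hyper-term $t$ along its rightmost branch gives a sequence of constructors $\ell_0,\ell_1,\ldots$, with left subtrees $t_0,t_1,\ldots$.

A \emph{test} is a map from $H$ to a finite set, all of whose fibers are types. New tests can be formed as follows. A deterministic finite automaton scans the rightmost branch. At position $i$ it reads $\ell_i$ and the result on $t_i$ of a known test, determined by its state. It either halts with an output, or runs forever, in which case the output is a fixed default. The resulting map is a test. Each fiber is defined by a bundle with one identifier per state, which is coinductive for the default output and inductive for the others.

Define tests $\sigma_k$ with values $0,1,\bot$. Let $\sigma_1(t)$ be the parity of the first $i$ with $\ell_i=\mathtt b$, and $\sigma_{k+1}(t)$ the parity of the first $i$ with $\sigma_k(t_i)=\bot$. The value is $\bot$ if there is no such $i$. The fibers of $0$ and $1$ under $\sigma_k$ are $\Sig k$.

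Conversely, for any disjoint $\Sig k$ sets $V_0,V_1$ in a space there is a continuous $f$ such that $\sigma_k\circ f$ is $0$ on $V_0$, is $1$ on $V_1$, and is $\bot$ elsewhere. To see this, write both sets as countable unions of $\Pii{k-1}$ sets, or of clopen sets if $k=1$. By induction, code the pieces of $V_0$ at the even positions and those of $V_1$ at the odd positions.

For each $\infty$-free expression and each level $k$ we now define a test $\val^k$. Its values are $0$, $1$, $\bot$ and $\uparrow$. The value $\bot$ occurs only for word expressions, and means that no entry is selected. The value $\uparrow$ means that some iteration which should be finite is not. The superscript is omitted when it is $k$.
\begin{itemize}
\item For a label the value is that label. For $\epsilon$ it is $\bot$.
\item For a one-entry word $S$, let $r=\val^{k+1}_S(t_1)$. The value is $\bot$ if $r\ne{\uparrow}$ and $\sigma_k(t_0)=\bot$. Otherwise it is $r$.
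\item For $ww'$, form the list $\val_w(t_0),\val_{w'}(t_1)$. The value is $\uparrow$ if the list contains $\uparrow$. Otherwise it is the first item other than $\bot$, or $\bot$ if there is none.
\item For $w^*$, let $m$ be least with $\ell_m=\mathtt b$, and treat the list $(\val_w(t_i))_{i<m}$ in the same way. If there is no such $m$, the value is $\uparrow$.
\item For $w^\omega$, look for the first $\val_w(t_i)$ other than $\bot$. If it is $0$ or $1$, that is the value. If it is $\uparrow$, or does not exist, the value is $\bot$.
\item For $[S_0,S_1;wS]$, let
\[
r_0=\val_{S_0}(t_0),\quad r_1=\val_{S_1}(t_1),\quad r_2=\val_w(t_2),\quad r_3=\val^{k+1}_S(t_3).
\]
The value is $\uparrow$ if one of these is. Otherwise it is $r_i$ if $\sigma_k(t_4)=i\in\{0,1\}$. Failing that, it is $r_2$ if $r_2\ne\bot$, and $r_3$ if $r_2=\bot$. For an empty base, omit $r_0$, $r_1$ and the test on $t_4$.
\end{itemize}
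Each clause is of the form described above, so these maps are tests. In the next lemma, a selector for a word is taken to have value $\bot$ outside its domain.

\begin{lem}\label{lem:val}
Fix an $\infty$-free expression and a level $k$.
\begin{enumerate}
\item The value of every level-$k$ selector for a member is $\val^k\circ f$ for some continuous $f$.
\item The set where $\val^k\ne{\uparrow}$ is a disjoint union of countably many clopen pieces, on each of which $\val^k$ is the value of a level-$k$ selector for a member. If the expression is guarded, $H$ can be taken as the only piece.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are by induction on the expression.

(1) Define the subtrees $t_i$ of $f(z)$ separately. Use the induction hypothesis for the components or blocks, and the property of $\sigma_k$ for the sets $U_\xi$ and $U_b$. For $w^*$, let the constructors $\ell_i$ record the number of blocks. For a member of $w^\omega$ with finitely many blocks, add further blocks with nowhere defined selectors.

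(2) For an entry, a concatenation or a bracket, a piece is specified by choosing a piece for each component. For $w^*$, it is specified by $m$ and by a piece for each of $t_0,\ldots,t_{m-1}$. In all these cases the selectors combine directly, with $\sigma_k$ supplying the new $\Sig k$ sets.

For $w^\omega$ we show that a single member works on all of $H$. Let $P_j$ be the pieces for $w$, with corresponding members $x_j$. To each nonempty finite sequence $(j_0,\ldots,j_i)$ associate the block $x_{j_i}$. Its selector is that for $P_{j_i}$, applied to $t_i$, with domain restricted to the clopen set
\[
\{t\;:\;t_0\in P_{j_0},\ \ldots,\ t_i\in P_{j_i}\}.
\]
List these sequences in order type at most $\omega$, each after its proper initial segments, and concatenate their blocks. For a given $t$, the blocks whose clopen sets contain $t$ evaluate $t_0,t_1,\ldots$ in this order, stopping before the first $t_i$ of value $\uparrow$. The resulting selector therefore has value $\val_{w^\omega}(t)$.

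Only an unguarded $*$ can thus prevent $H$ from being the single piece.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}, (3) implies (1)]
Let $\alpha$ be a small rank. Then $E_\alpha$ is guarded and $\infty$-free, so $\val^1_{E_\alpha}$ takes only the values $0$ and $1$. Let $T$ be the fiber of $1$. Both $T$ and its complement are types. By Lemmas \ref{lem:val}(2) and \ref{lem:bound}(1), $T\in\Gamma_\alpha$. By Lemmas \ref{lem:cover} and \ref{lem:val}(1), every set in $\Gamma_\alpha$ reduces to $T$. So $T$ and $T^c$ represent the two non-self-dual degrees of rank $\alpha$. The self-dual degree is represented by the type
\[
\{t\;:\;\ell_0=\mathtt a,\ t_0\in T\}\;\cup\;\{t\;:\;\ell_0=\mathtt b,\ t_0\notin T\}.\qedhere
\]
\end{proof}

\section{Applications and further questions}\label{sec:appl}

The Degree Theorem shows that the lower bound of Duparc and Murlak is sharp, and gives the height of the hierarchy within each Borel class. As usual, two complementary degrees count as one level.

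\begin{cor}
The Wadge hierarchy of the weakly definable tree languages has height exactly $\eps_0$, and so does that of the types. For $n\ge2$, the part inside $\Del n$ has as its height an exponential tower of $n$ copies of $\omega$.
\end{cor}

\begin{proof}
Replace $\Omega$ by $\omega^\omega$ throughout the hereditary normal form of a small ordinal. The results are exactly the hereditary normal forms in base $\omega^\omega$ of the ordinals below $\eps_0$, and the order is preserved. Each rank contributes two levels, and $2\cdot\lambda=\lambda$ for every limit $\lambda$. This gives the first assertion.

By Theorem~\ref{thm:wadge}(3), the classes $\Sig2,\Sig3,\Sig4,\ldots$ have ranks $\Omega,\Omega^\Omega,\Omega^{\Omega^\Omega},\ldots$. The class $\Del n$ consists of the sets whose rank is less than that of $\Sig n$. The substitution sends these ranks to $\omega^\omega,\omega^{\omega^\omega},\omega^{\omega^{\omega^\omega}},\ldots$.
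\end{proof}

Two known results extend the scope of the theorem. Every regular tree language in $\Pii2$ is weakly definable \cite{CMS}, and so is every Borel language recognized by a B\"uchi automaton \cite{SW}. Also, level $\xi$ of the difference hierarchy over the open sets is a class of rank $1+\xi$, and the small countable ordinals are those below $\omega^\omega$. We obtain the following, whose first part answers the question of \cite{BCPS}.

\begin{cor}\leavevmode
\begin{enumerate}
\item Every regular tree language in $\Del2$ is a $\xi$-difference of open sets for some $\xi<\omega^\omega$, and no smaller bound suffices.
\item The Borel tree languages recognized by B\"uchi automata have exactly the degrees of small rank.
\end{enumerate}
\end{cor}

The proof uses the B\"uchi condition at one point: progress of a run can be witnessed on a finite prefix. Some restriction is necessary, since unambiguous automata recognizing non-Borel languages already produce Wadge chains much longer than $\eps_0$ \cite{DFH}. It would be interesting to find a stabilization principle for those languages.

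Finally, the reductions given by the Stabilization Theorem rest on a choice of steps that we have not made effective. In the setting of \cite{Lei} it is natural to ask whether the auxiliary input can be dispensed with: when one type reduces continuously to another, is there always an equational program that performs the reduction?

\end{document}
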